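\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Zf}{Z_{\mathrm{f}}}
\newcommand{\St}{S^{(3)}_{\mathrm{tot}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{\textsf{The sharp low-temperature form of the Aizenman--Lieb theorem\\ with phonons and photons}}
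\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenman and Lieb proved that the $U=\infty$ Hubbard model with one hole has a larger magnetization than free spins, and Miyao extended this to electrons coupled to phonons or photons. We determine the excess. For $d\ge2$, homogeneous couplings of any strength, and a field $b$ with $\beta b$ fixed, it is asymptotic to an explicit constant times $\beta^{d/(d+2)}$, uniformly in large volumes. The Bose field enters only through the effective mass of the hole. We also show that a box of side $\ell$ becomes fully polarized exactly when $\beta\gg\ell^{d+2}$.

\medskip\noindent
{\bf Mathematics Subject Classification (2020).} Primary: 82B20, 82B10. Secondary: 60F10, 81V70.
\end{abstract}

\section{Introduction}

\subsection{Background}

The Nagaoka--Thouless theorem \cite{Nagaoka,Thouless,Tasaki} is a basic example of ferromagnetism caused by the motion of electrons: with infinite repulsion and exactly one hole, the Hubbard model has a fully polarized ground state. Aizenman and Lieb \cite{AL} found a version for positive temperatures. Miyao showed that both results survive the coupling to lattice vibrations and to the quantized radiation field \cite{Miyao17,Miyao}. Later extensions treat the $\mathrm{SU}(n)$ model \cite{MiyaoSUn} and further ground state problems \cite{KM}. The positive-temperature results say that the hole enhances the magnetization. Our purpose is to find out by how much.

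Let $d\ge2$, let $\ell$ be even, and put $\Lambda=[-\ell/2,\ell/2)^d\cap\Z^d$. Neighbors are sites at Euclidean distance one, so that $\Lambda$ is bipartite. The Hubbard Hamiltonian in a field $b>0$ is
\begin{equation}
H_{\mathrm H}=-t\sum_{|x-y|=1}\sum_{\sigma=\pm1}c_{x\sigma}^*c_{y\sigma}+U\sum_xn_{x,+1}n_{x,-1}+\sum_{x\ne y}U_{xy}n_xn_y-2b\St,\qquad t>0.
\end{equation}
There are always $N=|\Lambda|-1$ electrons and $U=\infty$; that is, every Hamiltonian is compressed to the states without double occupancy. We write $\la\cdot\ra$ for the Gibbs state at inverse temperature $\beta$. The models with phonons and photons are recalled in Section \ref{SecModels}.

\begin{Thm}[\cite{AL,Miyao}]\label{ThmOld}
In the Hubbard model, with or without phonons or photons,
$\la\St\ra>\frac N2\tanh(\beta b)$.
\end{Thm}

Put $h=\beta b$ and define $\V$ by
\begin{equation}\label{DefV}
2\la\St\ra=N\tanh h+(1-\tanh h)\,\V .
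\end{equation}
Thus the magnetization is that of $\V$ fully polarized spins and $N-\V$ free spins. Theorem \ref{ThmOld} states that $\V>0$.

Physicists have long expected the hole to sit in a polarized droplet, whose size balances kinetic energy against spin entropy. This picture goes back to Andreev \cite{Andreev} and H\'eritier and Lederer \cite{HL}; see \cite{RE,TODK,XW} for numerical studies. The balance is the one in the Donsker--Varadhan theorem on the range of a random walk \cite{DV}. That theorem does not apply directly, because the hole rearranges the spins instead of being killed by them. The closest rigorous work we know is that of Feldheim and Sodin \cite{FS}. They estimate the return probability of the fifteen puzzle on $\Z^d$, where all tiles are distinct and there is no Bose field, and obtain Lifshitz tails without a sharp constant. We prove the droplet formula with its constant. To our knowledge this is new already for the Hubbard model.

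\subsection{Models}\label{SecModels}

\subsubsection{The Holstein--Hubbard model}
This is
\begin{equation}
H_{\mathrm{HH}}=H_{\mathrm H}+\sum_{x,y\in\Lambda}g_{xy}n_x(b_y^*+b_y)+\omega\sum_{x\in\Lambda}b_x^*b_x,\qquad\omega>0 .
\end{equation}
It contains the Hubbard model as the case $g_{xy}=0$.

\subsubsection{The radiation model}
Here $d\le3$ and $\Lambda\subset V=[-L/2,L/2]^3$ with $L\ge\ell$. The Hamiltonian $H_{\mathrm{rad}}$ is obtained from $H_{\mathrm H}$ by multiplying $c^*_{x\sigma}c_{y\sigma}$ by $\exp(i\int_x^yA\cdot dr)$, the integral being along the segment, and adding $\sum_{k,\nu}\omega(k)a(k,\nu)^*a(k,\nu)$. The vector potential is
\begin{equation}
A(x)=|V|^{-1/2}\sum_{k\in(2\pi\Z/L)^3}\sum_{\nu=1,2}\frac{1_{\{|k|\le\kappa\}}}{\sqrt{2\omega(k)}}\,\epsilon(k,\nu)\big(e^{ik\cdot x}a(k,\nu)+e^{-ik\cdot x}a(k,\nu)^*\big),
\end{equation}
with $\omega(k)=|k|$ for $k\ne0$ and $\omega(0)=m_0>0$. The polarization vectors are real unit vectors such that $\sum_\nu\epsilon_i(k,\nu)\epsilon_j(k,\nu)$ is even in $k$, as are those of \cite{Miyao}.

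\subsubsection{Assumptions and the effective mass}
The matrices $(g_{xy})$ and $(U_{xy})$ are real and symmetric. We assume that they are homogeneous in the following sense.
\begin{itemize}
\item[{\bf(G)}] $g_{xy}$ depends only on $x-y$ modulo $\ell$, and $\sum_yg_{xy}^2\le g^2$.
\item[{\bf(U)}] The function $x\mapsto\sum_{y\ne x}U_{xy}$ takes its maximal value at every $x\in\Lambda$ whose distance from $\Z^d\setminus\Lambda$ exceeds $r_U$.
\end{itemize}
The Holstein coupling $g\delta_{xy}$ satisfies {\bf(G)}. Condition {\bf(U)} holds for any translation invariant repulsion of finite range, and for any $U_{xy}$ depending only on $x-y$ modulo $\ell$. The parameters $d,t,\omega,g,\kappa,m_0,r_U$ are arbitrary and fixed. Positive constants $c,C$ depend only on them and on any indicated subscript, never on $\beta$, $\ell$ or $L$.

For $j=1,\dots,d$ we define a unitary $u_j$ and a vector $\zeta_j$ in the one-boson space. For phonons, $u_j$ is the cyclic shift of $\ell^2(\Lambda)$ by $e_j$. For photons, it is multiplication by $e^{-ik_j}$. The vectors are, respectively,
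\begin{equation}
\zeta_j(y)=\frac{g_{0y}-g_{e_jy}}{\omega},\qquad
\zeta_j(k,\nu)=\frac{i\,1_{\{|k|\le\kappa\}}}{\sqrt{2\omega(k)|V|}}\,\epsilon_j(k,\nu)\int_0^1e^{-isk_j}ds .
\end{equation}
Put $u_x=\prod_ju_j^{x_j}$. Let $\h$ be the real span of the vectors $f(\omega)u_x\zeta_j$ with $f$ real and $x\in\Z^d$. It is finite dimensional, and the inner product is real on it (use $k\mapsto-k$ for photons). Let $\F$ be the Fock space over its complexification. The other modes do not couple to the electrons, and we discard them. With $\Hf=d\Gamma(\omega)$ and $W(\zeta)=e^{a(\zeta)^*-a(\zeta)}$, set
\begin{equation}\label{DefHP}
X_j=\Gamma(u_j)^*W(\zeta_j),\qquad H(P)=-t\sum_{j=1}^d\big(e^{iP_j}X_j+e^{-iP_j}X_j^*\big)+\Hf .
\end{equation}
This operator describes a hole of total momentum $P$ in a polarized background. Its lowest eigenvalue $E(P)$ is analytic near $P=0$. We put
\begin{equation}
E_0=E(0),\qquad D=\tfrac12\,\mathrm{Hess}\,E(0).
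\end{equation}
Thus $2D$ is the inverse effective mass. It may depend on $\ell$ or $L$, but we shall prove that $c\le D\le t$. In the Hubbard model $D=t$.

\subsection{Results}

Let $\mathsf v_d$ be the volume of the unit ball in $\R^d$, and let $\mathsf j_d$ be the first positive zero of the Bessel function $J_{d/2-1}$. Put
\begin{equation}
\alpha=\log(1+e^{-2h})\in(0,\log2).
\end{equation}
Our main result is the following.

\begin{Thm}\label{ThmMain}
Consider $H_{\mathrm{HH}}$ with $d\ge2$ or $H_{\mathrm{rad}}$ with $d=2,3$, and assume {\bf(G)} and {\bf(U)}. Fix $h=\beta b>0$. There is a constant $C_h$ such that, as $\beta\to\infty$,
\begin{equation}\label{MainFormula}
2\la\St\ra-N\tanh h=(1+o(1))\,(1-\tanh h)\;\mathsf v_d^{\frac2{d+2}}\bigg(\frac{2\,\mathsf j_d^2\,(\det D)^{1/d}\,\beta}{d\,\alpha}\bigg)^{\frac d{d+2}},
\end{equation}
uniformly in $\ell\ge C_h\beta^{1/(d+2)}$ and $L\ge\ell$. Moreover $c\le D\le t$.
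\end{Thm}

For example, the Hubbard model on the square lattice has $\V\sim\mathsf j_2\sqrt{\pi t\beta/\alpha}$, where $\mathsf j_2=2.40\ldots$. The second theorem covers the smaller volumes.

\begin{Thm}\label{ThmBox}
Under the same assumptions, fix $h>0$ and let $\beta,\ell\to\infty$ with $\beta/\ell^{d+2}\to\tau\in[0,\infty]$.
\begin{itemize}
\item[\rm(i)] If $\tau=0$, then $\V/N\to0$.
\item[\rm(ii)] Let $0<\tau<\infty$, and pass to a subsequence along which $D\to D_*$. Then all limit points of $\V/N$ lie between the one-sided $\alpha$-derivatives of the concave function
\begin{equation}
\Phi(\tau,\alpha)=\inf\Big\{\tau\!\int\nabla u\cdot D_*\nabla u+\alpha\,|\{u\ne0\}|\ \Big|\ u\in H_0^1((0,1)^d),\ \|u\|_2=1\Big\}.
\end{equation}
Both derivatives lie strictly between $0$ and $1$.
\item[\rm(iii)] If $\tau=\infty$, then $\V/N\to1$. For $H_{\mathrm{rad}}$ we assume here that $L\le\ell^{d+2}$.
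\end{itemize}
\end{Thm}

So $2\la\St\ra/N$ tends to the paramagnetic value $\tanh h$ exactly when $\beta\ll\ell^{d+2}$. It tends to the Nagaoka--Thouless value $1$ exactly when $\beta\gg\ell^{d+2}$, however small $h$ is.

\begin{Rem}\leavevmode
\begin{itemize}
\item $\V$ is nondecreasing in $b$ (Lemma \ref{LemConvex}). Hence both theorems also give lower bounds on $\V$ for all fields $b\ge h/\beta$.
\item Some homogeneity is necessary. Take $U_{0y}=U_{y0}=M$ for $y\ne0$, and $U_{xy}=0$ otherwise. As $M\to\infty$ the hole is pinned at the origin and $\V\to0$. Thus Theorem \ref{ThmOld} admits no improvement that is uniform over all couplings.
\item The condition $d\ge2$ is also necessary. In $d=1$ the hole cannot permute the electrons, and $\V=0$.
\item We do not determine the asymptotics of $\V$ when $h\to0$ or $h\to\infty$ together with $\beta$. In particular, the zero-field susceptibility is left open.
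\end{itemize}
\end{Rem}

\subsection{Organization}

In Section \ref{SecLoop} we derive a loop representation, following \cite{AL,Miyao}, and state the asymptotics of the free energy. Section \ref{SecHole} studies the hole dressed by bosons, with estimates that remain uniform as the photon gap closes. It uses the pull-through formula \cite{Frohlich,BFS} and correctors in the manner of \cite{KV}; related results on effective masses are in \cite{BS,DS,LS}. Section \ref{SecSpin} shows that the hole avoids regions carrying spin entropy. The argument is a two-block estimate in the sense of \cite{GPV}, proved with moves of the fifteen puzzle (compare \cite{MR}). Section \ref{SecBose} controls the thermal bosons. The proofs are completed in Sections \ref{SecFree} and \ref{SecProofs}. Appendix \ref{App} treats the variational problem.

\section{A random loop representation}\label{SecLoop}

\subsection{The hole picture}

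The only properties of the Bose field that we use are these. The space $\h$ is real and finite dimensional, the $u_j$ are orthogonal and commute with each other and with $\omega$, and
\begin{equation}\label{Env}
0<\omega\le C,\qquad\|(u_j-1)f\|\le C\|\omega f\|\quad(f\in\h),\qquad\|\omega^{-3/4}\zeta_j\|\le C .
\end{equation}
For photons the last bound holds because $|V|^{-1}\sum_{|k|\le\kappa}\omega(k)^{-5/2}\le C$.

For a finite set $G\subset\Z^d$ let $\K_G=\bigoplus_{x\in G}(\C^2)^{\otimes(G\setminus\{x\})}$, where $x$ is the position of the hole. For neighbors $x,y$, let $T_{xy}$ move the hole from $x$ to $y$ and the spin at $y$ to $x$; it vanishes if the hole is not at $x$. Put $\zeta_{x,x+e_j}=-\zeta_{x+e_j,x}=u_x\zeta_j$ and
\begin{equation}
H_G=-t\sum_{x,y\in G,\ |x-y|=1}T_{xy}\otimes W(\zeta_{xy})+\Hf\qquad\text{on }\K_G\otimes\F .
\end{equation}

Up to a constant, each of our Hamiltonians is unitarily equivalent to $H_\Lambda+\mathcal U-2b\St$. Here $\mathcal U\ge0$ is a function of the hole position that vanishes at distance greater than $r_U$ from $\Z^d\setminus\Lambda$. To see this, use the basis of \cite{Tasaki},
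\[
(-1)^{x_1+\dots+x_d}\,c_{x,+1}\prod_{y\in\Lambda}c^*_{y\sigma_y}|0\ra\qquad(\sigma_x=+1),
\]
with the product in a fixed order. In this basis $\sum_\sigma c^*_{x\sigma}c_{y\sigma}$ becomes $T_{xy}$. The Coulomb term is a constant minus $2\sum_{y\ne x}U_{xy}$, which gives $\mathcal U$ by {\bf(U)}. The Peierls factor is $W(\zeta_{xy})$. For phonons, conjugate the component with the hole at $x$ by $W(\omega^{-1}\sum_{z\ne x}g_{z\,\cdot})$. This Lang--Firsov transformation removes the linear coupling and produces the factors $W(\zeta_{xy})$. By {\bf(G)}, the resulting energy shift does not depend on $x$.

\subsection{The loop formula}

Put $p=e^{-\alpha}=e^h/(2\cosh h)$ and $q=1-p$. Let $\varrho$ be the product of the matrices $\mathrm{diag}(p,q)$ over all spins. Define
\begin{equation}
\Xi_G(\alpha)=\Tr[\varrho\,e^{-\beta H_G}]/\Zf,\qquad\Xi(\alpha)=\Tr[\varrho\,e^{-\beta(H_\Lambda+\mathcal U)}]/\Zf,\qquad\Zf=\Tr_\F\,e^{-\beta\Hf}.
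\end{equation}
For $\alpha=0$ only the sector with all spins up contributes. We call this sector \emph{spinless} and write $E_G$ for the ground state energy of $H_G$ in it. Since $\varrho=e^{2h\St}/(2\cosh h)^N$ and $d\alpha/dh=-(1-\tanh h)$, definition \eqref{DefV} reads
\begin{equation}\label{VDer}
\V=-\partial_\alpha\log\Xi(\alpha).
\end{equation}

A closed path of the hole permutes the spins. Expanding in the hopping gives
\begin{equation}\label{Loop}
\Xi_G(\alpha)=\sum_{n\ge0}t^n\sum_{x_0,\dots,x_n=x_0}\ \int_{0<s_1<\dots<s_n<\beta}ds\ \ w\prod_{\mathsf c}\big(p^{|\mathsf c|}+q^{|\mathsf c|}\big).
\end{equation}
The inner sum is over closed nearest-neighbor paths in $G$, and $\mathsf c$ runs over the cycles of the permutation. The weight $w$ is the free thermal expectation of the time-ordered Weyl operators. By Wick's theorem and the Fourier series
\[
\frac{e^{-s\omega}+e^{-(\beta-s)\omega}}{1-e^{-\beta\omega}}=\frac1\beta\sum_{\nu\in2\pi\Z/\beta}\frac{2\omega\,e^{i\nu s}}{\nu^2+\omega^2}\qquad(0\le s\le\beta),
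\]
it equals
\begin{equation}\label{Weight}
w=\exp\Big\{-\frac1\beta\sum_{\nu\in2\pi\Z/\beta}\Big\|\Big(\frac\omega{\nu^2+\omega^2}\Big)^{1/2}\sum_{i=1}^ne^{i\nu s_i}\zeta_{x_{i-1}x_i}\Big\|^2\Big\}\in(0,1].
\end{equation}
The formula for $\Xi$ has the extra factor $\exp(-\int_0^\beta\mathcal U)$ along the path. All terms are positive, and cycles of length one contribute the factor $1$. Hence $\Xi_G$ is translation invariant and increasing in $G$, and
\begin{equation}\label{Trivial}
\Xi\le\Xi_\Lambda,\qquad p^{|G|}\,\Xi_G(0)\le\Xi_G(\alpha)\le\Xi_G(0),\qquad\Xi(\alpha)\le\Xi(0).
\end{equation}

\begin{Lem}\label{LemConvex}
$\log\Xi$ is convex on $(0,\log2]$. In particular, $\V$ is nondecreasing in $b$.
\end{Lem}

\begin{proof}
Put $\theta=p^n/(p^n+q^n)$. Since $p\ge q$, we have $\theta\ge p$, and so
\[
\partial_\alpha^2\log(p^n+q^n)=nq^{-2}(1-\theta)(n\theta-p)\ge0 .
\]
Products and positive mixtures of log-convex functions are log-convex.
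\end{proof}

\subsection{The free energy}

From now on $R=\beta^{1/(d+2)}$. All limits are taken along sequences of systems with $\beta\to\infty$ and $D\to D_*$. For $\lambda\in(0,\infty]$ let $Q_\lambda=(-\lambda/2,\lambda/2)^d$ and
\begin{equation}\label{DefI}
I_\lambda(\alpha)=\inf\Big\{\int\nabla u\cdot D_*\nabla u+\alpha\,|\{u\ne0\}|\ \Big|\ u\in H_0^1(Q_\lambda),\ \|u\|_2=1\Big\}.
\end{equation}
This function is concave, hence continuous, in $\alpha>0$.

\begin{Thm}\label{ThmFree}
If $\ell/R\to\lambda\in(0,\infty]$, then for every $\alpha\in(0,\log2]$,
\begin{equation}
\log\Xi(\alpha)=\log|\Lambda|-\beta E_0-R^d\big(I_\lambda(\alpha)+o(1)\big).
\end{equation}
\end{Thm}

\section{The dressed hole}\label{SecHole}

\subsection{Preliminaries}

We realize $\F$ as $L^2(\h,\gamma)$, where $\gamma$ is the standard Gaussian measure and $a(f)=\partial_f$ for $f\in\h$. The operators $W(\zeta)$ are weighted translations and the $\Gamma(u_j)$ are rotations, so $X_j$ and $X_j^*$ preserve positivity. The operator $e^{-s\Hf}$ has the strictly positive Mehler kernel; let $\gamma_s$ be the corresponding probability measure on $\h\times\h$. Since $H(0)$ has compact resolvent, the Perron--Frobenius theorem shows that $E_0\in[-2dt,0]$ is a simple eigenvalue with a normalized eigenfunction $\psi_0>0$. This also gives the analyticity of $E(P)$ near $0$.

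Let $\K$ be a finite dimensional Hilbert space with unitaries $T_1,\dots,T_d$, which need not commute. On $\K\otimes\F=L^2(\gamma;\K)$ put
\begin{gather*}
H_T=-t\sum_j\big(T_j\otimes X_j+T_j^*\otimes X_j^*\big)+\Hf,\qquad\E_T(\Psi)=\la\Psi,(H_T-E_0)\Psi\ra,\\
\Delta_T=\sum_j(2-T_j-T_j^*).
\end{gather*}
The case $\K=\C$, $T_j=e^{iP_j}$ is $H(P)$. The space $\K$ may be real or complex, since complexifying it or forgetting its complex structure does not change these forms. All constants in this section are independent of $\K$ and $T$.

\begin{Lem}\label{LemMarkov}
We have $\E_T\ge0$, and the following hold.
\begin{itemize}
\item[\rm(i)] With $f=\Psi/\psi_0$,
\[
\int\|f(\xi)-f(\xi')\|^2\psi_0(\xi)\psi_0(\xi')\,d\gamma_s\le2se^{2dts}\,\E_T(\Psi).
\]
\item[\rm(ii)] Let $F:\K\to\K'$ be positively homogeneous of degree one, with $FT_j=T_j'F$ and $\|F(v)-F(v')\|^2\le n\|v-v'\|^2$. Then $\E_{T'}(F\circ\Psi)\le n\,\E_T(\Psi)$.
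\end{itemize}
\end{Lem}

\begin{proof}
The Dyson expansion has the form $e^{-sH_T}=\sum_{\mathsf w}T_{\mathsf w}\otimes A_{\mathsf w}$. Here $\mathsf w$ runs over the words in the letters $\pm1,\dots,\pm d$, and $T_{\mathsf w}$ is the corresponding product of the $T_j^{\pm1}$. The operators $A_{\mathsf w}$ preserve positivity and do not depend on $T$, and $A_\emptyset=e^{-s\Hf}$. Let $m_{\mathsf w}$ be the measure on $\h\times\h$ given by the kernel of $e^{sE_0}\psi_0A_{\mathsf w}\psi_0$. Since $\sum_{\mathsf w}A_{\mathsf w}=e^{-sH(0)}$, both marginals of $\sum_{\mathsf w}m_{\mathsf w}$ equal $\psi_0^2\gamma$. Therefore
\[
\big\la\Psi,(1-e^{-s(H_T-E_0)})\Psi\big\ra=\frac12\sum_{\mathsf w}\int\|f(\xi)-T_{\mathsf w}f(\xi')\|^2\,dm_{\mathsf w}.
\]
This gives $\E_T\ge0$. The left side is at most $s\E_T(\Psi)$, and the empty word gives (i). For (ii), compare the integrands, divide by $s$, and let $s\downarrow0$.
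\end{proof}

Let $\N=d\Gamma(1)$ and $\N_\rho=d\Gamma(1_{\{\omega\le\rho\}})$. Gross's inequality \cite{Gross} states that $\int f^2\log f^2\,d\gamma\le2\int|\nabla f|^2d\gamma$ whenever $\|f\|_2=1$. For such $f\ge0$, Jensen's inequality gives $\int f\,d\gamma\ge\exp(-\int f^2\log f\,d\gamma)$. Applying both to $f(\xi)=\|\Psi(\xi)\|/\|\Psi\|_2$, we obtain
\begin{equation}\label{LSI}
\|\Psi\|_{L^1(\gamma;\K)}\ge\|\Psi\|_2\exp\big(-\la\Psi,\N\Psi\ra/\|\Psi\|_2^2\big).
\end{equation}

\subsection{States of low energy}

The next proposition replaces the spectral gap, which is not uniform for photons.

\begin{Prop}\label{PropDress}
For every $\eps>0$ there is $\eta_\eps>0$ with the following property. Let $0<\eta\le\eta_\eps$, let $M\ge0$ act on $\K$, and suppose that $e:=\inf\mathrm{spec}(H_T+M)\le E_0+\eta$. Then there are a unit vector $\Psi$ and $v\in\K$ such that
\[
\la\Psi,(H_T+M)\Psi\ra\le e+\eps\eta,\qquad\|\Psi-v\otimes\psi_0\|\le\eps .
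\]
Moreover, $\bar X_j:=\la\psi_0,X_j\psi_0\ra\ge c$.
\end{Prop}

\begin{proof}
We may take $\K$ complex.

{\bf Step 1. A pull-through estimate.} For $\mu\ge0$ and $k\in\R^d$ let
\[
H_\mu(k)=H_{e^{ik}T}+M+\mu\N\ge E_0,\qquad(e^{ik}T)_j=e^{ik_j}T_j .
\]
Let $\Psi$ be a normalized ground state of $H_\mu(0)$, with energy $e_\mu$. Suppose that $e_\mu\le E_0+2\eta$. Put $A=H_\mu(0)-e_\mu\ge0$ and $J_j=-it(T_j\otimes X_j-T_j^*\otimes X_j^*)$. By Taylor's formula, $\|H_\mu(k)-H_\mu(0)-k\cdot J\|\le t|k|^2$. Since $H_\mu(\pm\sigma n)\ge E_0$, we get for unit vectors $n\in\R^d$ and $\sigma>0$
\begin{equation}\label{Current}
\pm\sigma\,n\cdot J\le A+2\eta+t\sigma^2 .
\end{equation}
The choices $\sigma=\sqrt\eta$ and $\sigma=2|k|+\sqrt\eta$ give, respectively,
\begin{align}
|\la\phi,J_j\Psi\ra|&\le C\big(\|A^{1/2}\phi\|+\sqrt\eta\,\|\phi\|\big),\label{Cur1}\\
H_\mu(k)-e_\mu&\ge\tfrac12A-C|k|(|k|+\sqrt\eta).\label{Cur2}
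\end{align}

Choose an orthonormal basis $(f_m)$ of the complexification of $\h$ with $\omega f_m=\omega_mf_m$ and $u_jf_m=e^{-ik_{m,j}}f_m$, where $k_m\in[-\pi,\pi]^d$. By \eqref{Env}, $|k_m|\le C\omega_m$. Put $a_m=a(f_m)$, $\zeta_{jm}=\la f_m,\zeta_j\ra$ and $z_m^2=\sum_j|\zeta_{jm}|^2$. Then
\[
a_mX_j=e^{ik_{m,j}}X_j(a_m+\zeta_{jm}),\qquad a_mX_j^*=X_j^*(e^{-ik_{m,j}}a_m-\zeta_{jm}).
\]
Hence $\phi=a_m\Psi$ satisfies, in the sense of forms,
\begin{equation}\label{Pull}
\big(H_\mu(k_m)-e_\mu+\omega_m+\mu\big)\phi=\sum_j\zeta_{jm}\big(iJ_j+O(\omega_m)\big)\Psi,
\end{equation}
where $O(\omega_m)$ is an operator of norm at most $C\omega_m$. Take the inner product with $\phi$. If $\omega_m$ and $\eta$ are below a small constant $c_0$, then \eqref{Cur1} and \eqref{Cur2} give
\[
\|A^{1/2}\phi\|^2+(\omega_m+\mu)\|\phi\|^2\le Cz_m\big(\|A^{1/2}\phi\|+(\sqrt\eta+\omega_m)\|\phi\|\big).
\]
If $\omega_m\ge c_0$ and $\eta\le c_0/4$, then $H_\mu(k_m)-e_\mu\ge-2\eta$ gives $\|\phi\|\le Cz_m$. In both cases,
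\begin{equation}\label{Soft}
\|a_m\Psi\|^2\le Cz_m^2\Big(\frac1{\omega_m}+\frac\eta{(\omega_m+\mu)^2}\Big).
\end{equation}
For $\mu>0$ we have $(\omega_m+\mu)^{-2}\le\mu^{-1/2}\omega_m^{-3/2}$, so \eqref{Env} yields
\begin{equation}\label{Number}
\la\Psi,\N\Psi\ra\le C(1+\eta\mu^{-1/2}),\qquad\la\Psi,\N_\rho\Psi\ra\le C(\rho^{1/2}+\eta\mu^{-1/2}).
\end{equation}
Taking $T_j=1$, $M=0$, $\mu=0$ and $\eta\downarrow0$ in \eqref{Soft}, we see that $\psi_0$ satisfies \eqref{Number} without the terms containing $\eta$.

{\bf Step 2. Choice of $\Psi$.} The function $\mu\mapsto e_\mu$ is continuous, nondecreasing and concave, and it equals $e$ at $\mu=0$. Its right derivative is at most $\la\Psi,\N\Psi\ra$. By \eqref{Number}, $e_\mu\le e+C(\mu+\eta\mu^{1/2})$ as long as $e_\mu\le E_0+2\eta$. For small $\eta$ this condition therefore persists up to $\mu=\eta^{3/2}$. Fix this $\mu$ and the corresponding $\Psi$. Then
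\[
\la\Psi,(H_T+M)\Psi\ra\le e+C\eta^{3/2},\qquad\E_T(\Psi)\le2\eta,\qquad\la\Psi,\N\Psi\ra\le C .
\]
On states with no boson of energy at most $\rho$, either $\Hf=0$ or $\Hf\ge\rho$. Taking $\rho=s^{-1/2}$ with $s\ge1$, we get
\begin{equation}\label{Relax}
\Big\|e^{-s\Hf}\Psi-\int\Psi\,d\gamma\Big\|_2^2\le e^{-2s\rho}+\la\Psi,\N_\rho\Psi\ra\le C(s^{-1/4}+\eta^{1/4}).
\end{equation}
The same holds for $\psi_0$, without $\eta$.

{\bf Step 3. Factorization.} Lemma \ref{LemMarkov}(i) and the Schwarz inequality give
\[
\int\|\Psi(\xi)\psi_0(\xi')-\psi_0(\xi)\Psi(\xi')\|\,d\gamma_s\le2(se^{2dts}\eta)^{1/2}.
\]
Move the integration over $\xi'$ inside the norm and use \eqref{Relax}. With $z=\int\psi_0\,d\gamma$ and $v'=\int\Psi\,d\gamma$, we find
\[
\|z\Psi-v'\otimes\psi_0\|_1\le2(se^{2dts}\eta)^{1/2}+C(s^{-1/8}+\eta^{1/8}).
\]
The right side becomes arbitrarily small if we first take $s$ large and then $\eta$ small. The expectation of $\N$ in $z\Psi-v'\otimes\psi_0$ is at most $C$, so by \eqref{LSI} its $L^2$ norm is also small. Since \eqref{LSI} gives $z\ge c$, we may take $v=v'/z$.

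Finally, $\psi_0=e^{-s(H(0)-E_0)}\psi_0\ge e^{-2dts}e^{-s\Hf}\psi_0$ pointwise. By \eqref{Relax},
\[
\bar X_j\ge e^{-4dts}\big(z^2e^{-\|\zeta_j\|^2/2}-Cs^{-1/8}\big).
\]
A large fixed $s$ gives $\bar X_j\ge c$.
\end{proof}

\subsection{Comparison with the bare hole}

\begin{Prop}\label{PropCoer}
For every $\eps>0$, every $n\ge1$ and every $\Psi\in L^2(\gamma;\K)$,
\begin{equation}\label{Coer}
\int\min\big\{\|\Psi(\xi)\|^2,\ n\la\Psi(\xi),\Delta_T\Psi(\xi)\ra\big\}\,d\gamma\le\eps\|\Psi\|^2+C_\eps\,n\,\E_T(\Psi).
\end{equation}
\end{Prop}

\begin{proof}
We first prove the weaker bound
\begin{equation}\label{Weak}
\Delta_T\le\eps+C_\eps(H_T-E_0).
\end{equation}
Let $\eps'$ be small compared with $\eps$, let $4d\delta=\eta\le\eta_{\eps'}$, and put $M=\delta(4d-\Delta_T)\ge0$. If \eqref{Weak} fails with $C_\eps=1/\delta$, then $\inf\mathrm{spec}(H_T+M)<E_0+\delta(4d-\eps)$. Proposition \ref{PropDress} provides a unit vector $\Psi$ within $\eps'$ of some $v\otimes\psi_0$, with
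\[
\E_T(\Psi)\le4d\delta,\qquad\la\Psi,\Delta_T\Psi\ra\ge\eps-4d\eps'.
\]
Let $H_1\ge E_0$ be $H_T$ with all $T_j=1$. The operator $H_T-H_1$ has norm at most $4dt$. Its expectation in $v\otimes\psi_0$ is
\[
t\sum_j\bar X_j\la v,(2-T_j-T_j^*)v\ra\ge c\la v,\Delta_Tv\ra .
\]
Thus $4d\delta\ge\la\Psi,(H_T-H_1)\Psi\ra\ge c\eps-C\eps'$. This is false when $\eps'$ and $\delta$ are small, which proves \eqref{Weak}.

We now amplify \eqref{Weak} by taking tensor powers. Regard $\K$ as a real Hilbert space. After increasing $n$ by a factor at most $3$, we may assume that it is an odd integer. Put $F(v)=v^{\otimes n}/\|v\|^{n-1}$, $F(0)=0$, and $T_j'=T_j^{\otimes n}$. If $\theta$ is the angle between $v$ and $v'$, then
\[
\|F(v)-F(v')\|^2=(\|v\|-\|v'\|)^2+2\|v\|\|v'\|(1-\cos^n\theta)\le n\|v-v'\|^2 .
\]
So $\E_{T'}(F\circ\Psi)\le n\,\E_T(\Psi)$ by Lemma \ref{LemMarkov}(ii). For odd $n$ and $|y|\le1$ we have $2(1-y^n)\ge\min\{1,n(1-y)\}$. Hence, for a unit vector $v$,
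\[
\la F(v),\Delta_{T'}F(v)\ra=2\sum_j\big(1-\la v,T_jv\ra^n\big)\ge\tfrac12\min\{1,n\la v,\Delta_Tv\ra\}.
\]
Apply \eqref{Weak}, with $T'$ and $\eps/2$, to $F\circ\Psi$.
\end{proof}

\subsection{The effective mass}

\begin{Prop}\label{PropMass}
For $P\in[-\pi,\pi]^d$ and $\eps>0$, the following hold.
\begin{itemize}
\item[\rm(i)] $c|P|^2\le E(P)-E_0\le P\cdot DP\le t|P|^2$.
\item[\rm(ii)] $E(P)-E_0\ge P\cdot DP-\eps|P|^2$ if $|P|\le c_\eps$.
\item[\rm(iii)] There are vectors $\phi_j$, independent of $P$ and with $\|\phi_j\|\le C_\eps$, such that $\psi_P=\psi_0+\sum_j\sin(P_j)\phi_j$ satisfies
\[
\la\psi_P,(H(P)-E_0)\psi_P\ra\le P\cdot DP+\eps|P|^2+C_\eps|P|^3 .
\]
\end{itemize}
\end{Prop}

\begin{proof}
(i) For $T_j=e^{iP_j}$, $\Delta_T$ is a number comparable to $|P|^2$. The lower bound is \eqref{Coer} with $\eps=1/2$ and $n=\max\{1,1/\Delta_T\}$. The map $F(z)=z^n/|z|^{n-1}$ on $\C$ is $n$-Lipschitz, so Lemma \ref{LemMarkov}(ii) gives $E(P)-E_0\le n^2(E(P/n)-E_0)$. The right side tends to $P\cdot DP$, because $E$ is minimal at $0$. The trial state $\psi_0$ gives $E(P)-E_0\le t|P|^2$, and hence $D\le t$.

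(ii) Let $A=H(0)-E_0$, and let $J$ be as above with $T_j=1$. In operator norm,
\[
H(P)-E_0=A+P\cdot J+\frac t2\sum_jP_j^2(X_j+X_j^*)+O(|P|^3).
\]
We have $\la\psi_0,J_j\psi_0\ra=0$. Put $\phi_j^*=-A^{-1}J_j\psi_0$. Second order perturbation theory gives
\[
P\cdot DP=t\sum_j\bar X_jP_j^2-\|A^{1/2}P\cdot\phi^*\|^2 .
\]
In particular $\|A^{1/2}P\cdot\phi^*\|^2\le t|P|^2$. Optimizing \eqref{Current}, with $\eta=0$, over $\sigma$ gives $|\la\phi,P\cdot J\phi\ra|\le C|P|\,\|\phi\|\,\|A^{1/2}\phi\|$. Let $\|\phi\|\le1$ and $\mathsf d=\|A^{1/2}(\phi-P\cdot\phi^*)\|$. Completing the square, we obtain
\begin{equation}\label{Square}
\big|\la\psi_0+\phi,(H(P)-E_0)(\psi_0+\phi)\ra-P\cdot DP-\mathsf d^2\big|\le\tfrac12\mathsf d^2+C|P|^2(\|\phi\|+|P|).
\end{equation}
Apply Proposition \ref{PropDress} with a small $\eps'$, $M=0$ and $\eta=t|P|^2$. This is allowed for $0<|P|\le P_0$, where $P_0\le\eps'$ depends only on $\eps'$. Writing $\Psi/v=\psi_0+\phi$, we have $\|\phi\|\le2\eps'$, and \eqref{Square} gives
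\begin{equation}\label{MassLow}
E(P)-E_0\ge P\cdot DP+\tfrac12\mathsf d^2-C\eps'|P|^2 .
\end{equation}
This proves (ii).

(iii) Take the vector $\phi$ just constructed for $P=P_0e_j$, and put $\phi_j=\phi/P_0$. By (i) and \eqref{MassLow}, $\|A^{1/2}(\phi_j-\phi_j^*)\|^2\le C\eps'$. Also $\|\phi_j\|\le1/P_0$. For $|P|\le P_0/d$, apply \eqref{Square} to $\phi=\sum_j\sin(P_j)\phi_j$. For larger $P$, the left side in (iii) is at most $C_{\eps'}$, which the cubic term absorbs.
\end{proof}

\subsection{The continuum limit}

Let $\Psi\in\ell^2(\Z^d;\F)$ be a spinless state supported in a finite set $G$. The substitution $\Psi(x)\mapsto\Gamma(u_x)^*\Psi(x)$ passes to the frame of the hole. It turns the factor $W(\zeta_{x,x+e_j})$ in the hopping into $X_j$. In this frame the expectation of $H_G-E_0$ is
\begin{equation}\label{Fourier}
\E(\Psi)=\int_{[-\pi,\pi]^d}\la\hat\Psi(P),(H(P)-E_0)\hat\Psi(P)\ra\frac{dP}{(2\pi)^d},\qquad\hat\Psi(P)=\sum_xe^{iP\cdot x}\Psi(x).
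\end{equation}

\begin{Lem}\label{LemCont}
Let $R\to\infty$ and $D\to D_*$.
\begin{itemize}
\item[\rm(i)] Let $u\in C_c^\infty(\R^d)$ with $\|u\|_2=1$, and let $G_R$ be the set of sites within distance one of $R\supp u$. Then $E_{G_R}\le E_0+R^{-2}\big(\int\nabla u\cdot D_*\nabla u+o(1)\big)$.
\item[\rm(ii)] Let $\lambda<\infty$. Let $\Psi_R$ be normalized spinless states supported in $RQ_{\lambda+o(1)}$, with $\E(\Psi_R)=O(R^{-2})$. Let $G_R\subset\Z^d$ be sets with $\sum_{x\notin G_R}\|\Psi_R(x)\|^2\to0$. Then, for every $\alpha>0$,
\[
\liminf\big(R^2\E(\Psi_R)+\alpha R^{-d}|G_R|\big)\ge I_\lambda(\alpha).
\]
\end{itemize}
\end{Lem}

\begin{proof}
(i) Let $u_R(x)=u(x/R)$ on $\Z^d$, and take $\hat\Psi(P)=\hat u_R(P)\psi_P$. Then $\Psi$ is supported in $G_R$. Under the normalized measure $|\hat u_R|^2dP$, the mean of $R^2P\cdot DP$ tends to $\int\nabla u\cdot D_*\nabla u$, and the mean of $|P|^k$ is $O(R^{-k})$. Now use Proposition \ref{PropMass}(iii) and $\|\psi_P\|=1+O(C_\eps|P|)$, and let $\eps\to0$.

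(ii) Pass to a subsequence realizing the lower limit. Define two $\F$-valued functions on $\R^d$. The first, $\bar f_R$, equals $R^{d/2}\Psi_R(x)$ on the cube of side $1/R$ centered at $x/R$. The second is
\[
f_R(y)=R^{d/2}\int_{|P|\le R^{-1/2}}e^{-iRP\cdot y}\,\hat\Psi_R(P)\frac{dP}{(2\pi)^d}.
\]
By Proposition \ref{PropMass}(i), $\int|P|^2\|\hat\Psi_R\|^2dP=O(R^{-2})$. Plancherel's theorem gives $\|\bar f_R\|_2=1$, $\|f_R\|_2\le1$ and
\[
\la f_R,\bar f_R\ra=\int_{|P|\le R^{-1/2}}\|\hat\Psi_R(P)\|^2\prod_j\frac{\sin(P_j/2)}{P_j/2}\,\frac{dP}{(2\pi)^d}\to1 .
\]
Thus $\|f_R-\bar f_R\|_2\to0$. Put $u_R(y)=\|f_R(y)\|_\F$. Taking the norm does not increase directional derivatives, so Proposition \ref{PropMass}(ii) gives
\[
\int\nabla u_R\cdot D_*\nabla u_R\le R^2\E(\Psi_R)+o(1).
\]
By Rellich's theorem and the support condition, a subsequence of $u_R$ converges in $L^2(\R^d)$ and weakly in $H^1$. The limit $u$ is normalized and vanishes outside $Q_\lambda$, so $u\in H_0^1(Q_\lambda)$. It is also the $L^2$ limit of functions supported in sets of measure $R^{-d}|G_R|$. By Fatou's lemma, $|\{u\ne0\}|\le\liminf R^{-d}|G_R|$. Weak lower semicontinuity finishes the proof.
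\end{proof}

\section{The entropy of the spins}\label{SecSpin}

In this section $G$ is a cube in $\Z^d$ whose side divided by $R$ tends to $\lambda\in(0,\infty)$. We bound $H_G$ from below by an operator that does not involve the bosons.

\begin{Prop}\label{PropSpin}
Let $\alpha\in(0,\log2]$ and $\eps>0$. For large $R$ there is a self-adjoint operator $M$ on $\K_G$, commuting with $\St$, such that $\|M\|\le1$ and
\[
H_G\ge E_0+M,\qquad\Tr_{\K_G}[\varrho\,e^{-\beta M}]\le\exp\big\{-R^d(I_\lambda(\alpha)-\eps)\big\}.
\]
\end{Prop}

\subsection{A two-block estimate}

Fix an integer $r_0\ge2$, and put $m=r_0^d$. Let $r\sim R^{3/4}$ be a multiple of $r_0$. Fill $G$ with disjoint cubes $B$ of side $r$, called \emph{blocks}, leaving a remainder of $O(rR^{d-1})=o(R^d)$ sites. Divide each block into $n_*=(r/r_0)^d$ cubes of side $r_0$, called \emph{cells}.

For a cube $\square$ let $P_\square$ project onto the spin states that are symmetric under all permutations of $\square$. For a cell, define $Q_\square=1-P_\square$ when the hole is outside $\square$, and $Q_\square=0$ otherwise. These projections commute with each other, with the hole position $x$, and with $\St$. Put
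\[
Y_B=\frac1{n_*}\sum_{\square\subset B}Q_\square,\qquad Y=\sum_B1_{\{x\in B\}}Y_B,\qquad\text{so that}\quad0\le Y\le1 .
\]

\begin{Lem}\label{LemTwo}
For every $\eps>0$ we have $Y\le\eps+C_{\eps,m}\,r^2(H_G-E_0)$.
\end{Lem}

\begin{proof}
Embed $G$ in a much larger torus $\mathbb T$, and embed $\K_G$ in $\K_{\mathbb T}$ by adding up spins. Let $T_j=\sum_{x\in\mathbb T}T_{x,x+e_j}$, which is unitary on $\K_{\mathbb T}$. For $\Psi\in\K_G\otimes\F$, written in the frame of the hole,
\begin{equation}\label{Embed}
\la\Psi,(H_G-E_0)\Psi\ra=\E_T(\Psi).
\end{equation}
The change of frame commutes with $Y$. By Proposition \ref{PropCoer} and $Y\le1$, it suffices to prove that $Y\le C_mr^2\Delta_T$ on $\K_{\mathbb T}$.

Let $\square$ be any cube of side $r_0$ with $0\notin\square$, lying within distance $Cr$ of $0$. Consider a plaquette in $\square$ and three of its corners. There is a path of length at most $C_mr$ from $0$ to the fourth corner that avoids these three sites. Let the hole follow this path, go once around the plaquette, and retrace the path. This defines a word $\mathsf w$ of length at most $C_mr$. When the hole is at $x$, the operator $T_{\mathsf w}$ cyclically permutes the spins at the three sites translated by $x$, and does nothing else. By the triangle inequality,
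\begin{equation}\label{Word}
\|(1-T_{\mathsf w})v\|^2\le C_mr^2\la v,\Delta_Tv\ra .
\end{equation}

These 3-cycles generate the alternating group of each plaquette, and hence that of $\square$. Every spin configuration on $\square$ is fixed by some transposition. So a vector fixed by the alternating group is symmetric. Since the spin space of $\square$ has dimension $2^m$, it follows that $1-P_\square\le C_m\sum_\pi(1-\pi)^*(1-\pi)$, where the sum is over the 3-cycles above. With \eqref{Word} this gives
\[
\bigoplus_x(1-P_{x+\square})\le C_mr^2\Delta_T .
\]
The operator $n_*Y$ is bounded by the sum of the left side over at most $Cr^d=Cmn_*$ cubes $\square$. This proves the claim.
\end{proof}

\subsection{Proof of Proposition \ref{PropSpin}}

Fix a small $\delta>0$ and a large $r_0$ such that $(m+1)p^m<1$ and
\[
\alpha':=(1-2\delta)\Big(\alpha-\frac{\log(m+1)}m\Big)-\frac{\log2}m
\]
is positive and satisfies $I_\lambda(\alpha')\ge I_\lambda(\alpha)-\eps/4$.

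{\bf Step 1. Localization in the spin variables.} Let $\vartheta$ be $0$ on $[0,\delta]$, $\pi/2$ on $[2\delta,1]$, and linear in between. For a set $\B$ of blocks put
\[
\chi_\B=\prod_{B\in\B}\sin\vartheta(Y_B)\prod_{B\notin\B}\cos\vartheta(Y_B),\qquad G_\B=G\setminus\bigcup_{B\in\B}B .
\]
Then $\sum_\B\chi_\B^2=1$, and there are $e^{o(R^d)}$ sets $\B$.

Let $\Pi_{\mathbf n}$ be the joint spectral projections of the $Q_\square$. The operator $T_{xy}$ commutes with $Q_\square$ unless $\square$ contains $x$ or $y$. Hence, for each edge and each $\mathbf n$, at most four $\mathbf n'$ have $\Pi_{\mathbf n'}T_{xy}\Pi_{\mathbf n}\ne0$, and likewise with $\mathbf n$ and $\mathbf n'$ exchanged. For such pairs at most two of the $Y_B$ change, each by at most $2/n_*$. Therefore
\[
0\le1-\sum_\B\chi_\B(\mathbf n)\chi_\B(\mathbf n')=1-\prod_B\cos\big(\vartheta(Y_B(\mathbf n))-\vartheta(Y_B(\mathbf n'))\big)\le\frac C{(\delta n_*)^2}.
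\]
Since $\Hf$ commutes with $\chi_\B$, Schur's test gives
\begin{equation}\label{IMS}
\Big\|H_G-\sum_\B\chi_\B H_G\chi_\B\Big\|\le\frac C{(\delta n_*)^2}=O(R^{-3d/2})=o(R^{-2}).
\end{equation}

{\bf Step 2. The energy of a sector.} We claim that for large $R$, all $\B$, and all unit vectors $\Psi$ in the range of $\chi_\B$,
\begin{equation}\label{Sector}
R^2\la\Psi,(H_G-E_0)\Psi\ra\ge I_\lambda(\alpha')-\frac\eps4-\alpha'R^{-d}|G_\B| .
\end{equation}
Suppose that this fails along a sequence. Then $\la\Psi,(H_G-E_0)\Psi\ra=O(R^{-2})$. Since $r/R\to0$, Lemma \ref{LemTwo} gives $\la\Psi,Y\Psi\ra\to0$. On the range of $\chi_\B$ we have $Y\ge\delta\,1_{\{x\notin G_\B\}}$. So the probability that the hole is outside $G_\B$ tends to zero.

Let $|\Psi|(x,\xi)$ be the norm of $\Psi(x,\xi)$ in the spin space. The map $v\mapsto(\|v(x)\|)_x$ from $\K_{\mathbb T}$ to $\ell^2(\mathbb T)$ is 1-Lipschitz, and it intertwines $T_j$ with the shift. By \eqref{Embed} and Lemma \ref{LemMarkov}(ii), the spinless state $|\Psi|$ satisfies $\E(|\Psi|)\le\la\Psi,(H_G-E_0)\Psi\ra$. After a translation of $G$, this contradicts Lemma \ref{LemCont}(ii).

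Now put
\[
M=\sum_\B e_\B\chi_\B^2,\qquad e_\B=R^{-2}\Big(I_\lambda(\alpha')-\frac\eps2-\alpha'R^{-d}|G_\B|\Big).
\]
Then $\|M\|=O(R^{-2})$. By \eqref{IMS} and \eqref{Sector}, $H_G\ge E_0+M$ for large $R$.

{\bf Step 3. The weight of a sector.} Fix the position of the hole. In the product state $\varrho$, the $Q_\square$ are independent. For a cell not containing the hole, the probability of $Q_\square=0$ is $\sum_{i=0}^mp^iq^{m-i}\le(m+1)p^m$. On the range of $\chi_\B$, each block $B\notin\B$ has at least $(1-2\delta)n_*$ cells with $Q_\square=0$. This event has probability at most
\[
2^{n_*}\big((m+1)p^m\big)^{(1-2\delta)n_*}=e^{-\alpha'|B|},
\]
apart from a constant factor for the block containing the hole. Summing over the position of the hole, we get $\Tr[\varrho\chi_\B^2]\le\exp(-\alpha'|G_\B|+o(R^d))$, uniformly in $\B$. By convexity, $e^{-\beta M}\le\sum_\B e^{-\beta e_\B}\chi_\B^2$. Since $\beta R^{-2}=R^d$,
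\[
\Tr[\varrho\,e^{-\beta M}]\le\exp\big\{-R^d(I_\lambda(\alpha')-\eps/2-o(1))\big\}.
\]
This completes the proof. \qed

\section{Trace bounds for the Bose field}\label{SecBose}

The photon free energy grows with $|V|$, which is not bounded in terms of $\beta$. The following proposition shows that it cancels to the required accuracy.

\begin{Prop}\label{PropBose}
Let $|G|\le R^{d+1}$.
\begin{itemize}
\item[\rm(i)] Suppose that $H_G\ge E_0+M$, where $M$ acts on $\K_G$, commutes with $\St$, and has norm at most one. Then $\Xi_G(\alpha)\le e^{-\beta E_0+o(R^d)}\,\Tr_{\K_G}[\varrho\,e^{-\beta M}]$.
\item[\rm(ii)] $\Xi_G(0)\ge e^{-\beta E_G-o(R^d)}$.
\end{itemize}
\end{Prop}

\begin{proof}
We write $H_G(\omega,\zeta)$ and $E_G(\omega,\zeta)$ when the field is modified. Put
\[
\rho=R^{-3/2},\qquad\sigma=\rho^{3/2}=R^{-9/4},\qquad\text{so that}\quad\beta\sigma=o(R^d),\quad\beta\sigma\rho\ge R^{1/4}.
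\]
Split $\zeta=\zeta^{\mathrm s}+\zeta^{\mathrm h}$ according to $\omega\le\rho$ and $\omega>\rho$. By \eqref{Env},
\begin{equation}\label{SoftSmall}
\|\zeta^{\mathrm s}_{xy}\|^2\le C\sigma,\qquad\la\zeta^{\mathrm s}_{xy},\coth(\beta\omega/2)\zeta^{\mathrm s}_{xy}\ra\le C(\sigma+\rho^{1/2}/\beta)\le C\sigma .
\end{equation}
Let $\omega'$ be $\omega$ rounded up to an integer power of $1+\sigma$. Let $\h'$ be spanned by the components of the vectors $\zeta^{\mathrm h}_{xy}$, $x,y\in G$, in the eigenspaces of $\omega'$. It is invariant under $\omega'$, and
\begin{equation}\label{Dim}
\dim\h'\le C|G|\,\sigma^{-1}\log R\le R^{C}.
\end{equation}

We need one further observation. Let $0\le\varphi\le1$ be a function of $\omega$, and let $M'$ act on $\K_G$. Then
\begin{equation}\label{Split}
H_G(\omega,\zeta)\ge M'\quad\Longrightarrow\quad H_G(\omega,\varphi\zeta)\ge M'-C\max_{x,y}\|(1-\varphi^2)^{1/2}\zeta_{xy}\|^2,
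\end{equation}
and the same holds in the spinless sector. Indeed, $f\mapsto\varphi f\oplus(1-\varphi^2)^{1/2}f$ is an isometry that intertwines $\omega$ with $\omega\oplus\omega$. So the Hamiltonian with the doubled field and the couplings $\varphi\zeta\oplus(1-\varphi^2)^{1/2}\zeta$ is equivalent to $H_G(\omega,\zeta)$ plus a free field, by a unitary acting on the bosons only. It is therefore at least $M'$. Compress it to the vacuum of the second copy. The result is $H_G(\omega,\varphi\zeta)$ with each hopping term multiplied by $\exp(-\frac12\|(1-\varphi^2)^{1/2}\zeta_{xy}\|^2)$. This proves \eqref{Split}.

(i) Put $\zeta'=(1+\sigma)^{-1/2}\zeta^{\mathrm h}$. For every $\nu$,
\[
\frac\omega{\nu^2+\omega^2}\ge\frac1{1+\sigma}\,\frac{\omega'}{\nu^2+\omega'^2}.
\]
So by \eqref{Weight}, replacing $(\omega,\zeta)$ by $(\omega',\zeta')$ increases every path weight. The modes orthogonal to $\h'$ then decouple and cancel from $\Xi_G$. Let $H'$ be $H_G(\omega',\zeta')$ restricted to the Fock space over $\h'$, and let $\Hf'$ be its free part. Since $\Tr\,e^{-\beta\Hf'}\ge1$, we have $\Xi_G(\alpha)\le\Tr[\varrho\,e^{-\beta H'}]$.

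By $\omega'\ge\omega$, \eqref{SoftSmall} and \eqref{Split}, $H'\ge E_0+M-C\sigma$. Also $H'\ge\Hf'-2dt$. Combining these with the weights $1-\sigma$ and $\sigma$ gives
\[
H'\ge E_0+M+\sigma\Hf'-C\sigma .
\]
The min-max principle in each eigenspace of $\St$ now yields
\[
\Xi_G(\alpha)\le e^{-\beta E_0+C\beta\sigma}\,\Tr[\varrho\,e^{-\beta M}]\,(1-e^{-\beta\sigma\rho})^{-\dim\h'}.
\]
The last factor tends to one by \eqref{Dim}.

(ii) Keep the modes with $\omega\le\rho$ unchanged. On the others, replace $(\omega,\zeta^{\mathrm h})$ by $\omega''=\omega'/(1+\sigma)$ and $\zeta''=(1+\sigma)^{1/2}\zeta^{\mathrm h}$. This decreases every path weight. Furthermore,
\[
E_G(\omega'',\zeta'')\le E_G(\omega,\zeta'')\le E_G(\omega,\zeta^{\mathrm h})+C\sigma\le E_G+C\sigma .
\]
The first inequality uses $\omega''\le\omega$, and the second is \eqref{Split}. The third holds because removing $\zeta^{\mathrm s}$ increases the path weights at every inverse temperature, and $E_G=-\lim_{\beta'\to\infty}\beta'^{-1}\log\Xi_G(0)$, with $\Xi_G$ taken at $\beta'$.

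Among the modes with $\omega>\rho$, those orthogonal to $\h'$ again cancel. The free partition function of $\h'$ tends to one by \eqref{Dim}. Apply the Gibbs variational principle with the product of two states: a spinless ground state of $H_G(\omega'',\zeta'')$ over $\h'$, and the free thermal state of the modes with $\omega\le\rho$. The latter multiplies each hopping term by $\exp(-\frac12\la\zeta^{\mathrm s}_{xy},\coth(\beta\omega/2)\zeta^{\mathrm s}_{xy}\ra)$, which is $1-O(\sigma)$ by \eqref{SoftSmall}. Its free energy cancels against the normalization of $\Xi_G$. Hence $\log\Xi_G(0)\ge-\beta E_G-C\beta\sigma-o(1)$.
\end{proof}

\section{Proof of Theorem \ref{ThmFree}}\label{SecFree}

\subsection{The lower bound}

Let $u\in C_c^\infty(Q_\lambda)$ be normalized, and let $G_R$ be as in Lemma \ref{LemCont}(i). Then $|G_R|\le R^d(|\supp u|+o(1))$. For large $R$, the set $\{\mathcal U=0\}$ contains at least $c_u|\Lambda|R^{-d}$ disjoint translates of $G_R$. In the loop formula for $\Xi$, keep only the paths that stay in one of them. By \eqref{Trivial}, Proposition \ref{PropBose}(ii) and Lemma \ref{LemCont}(i),
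\[
\log\Xi(\alpha)\ge\log|\Lambda|-\beta E_0-R^d\Big(\int\nabla u\cdot D_*\nabla u+\alpha|\supp u|+o(1)\Big).
\]
By Lemma \ref{LemVar}(i), the infimum of the bracket over $u$ is $I_\lambda(\alpha)$.

\subsection{The upper bound}

If $\lambda<\infty$, then $\log|\Lambda|=o(R^d)$. The bound follows from $\Xi\le\Xi_\Lambda$ and Propositions \ref{PropSpin} and \ref{PropBose}(i).

Let $\lambda=\infty$ and fix a large $K$. Take a partition of unity $\sum_i\theta_i^2=1$ on $\Z^d$ with the following properties. The $\theta_i$ are supported in cubes $G_i$ of side $\lceil KR\rceil$, each site lies in at most $C$ of these cubes, and $\sum_i(\theta_i(x)-\theta_i(y))^2\le C(KR)^{-2}$ for neighbors $x,y$. Regard $\theta_i$ as a function of the hole position. Then
\[
H_\Lambda\ge\sum_i\theta_iH_\Lambda\theta_i-C(KR)^{-2}.
\]
The sum is the compression of $\bigoplus_iH_{\Lambda\cap G_i}$ by the isometry $\Psi\mapsto(\theta_i\Psi)_i$. Here the spins outside $G_i$ are spectators, and their $\varrho$-trace is one. The min-max principle in each eigenspace of $\St$ gives
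\[
\Xi\le\Xi_\Lambda\le e^{CR^d/K^2}\sum_i\Xi_{\Lambda\cap G_i}\le C|\Lambda|\,e^{CR^d/K^2}\,\Xi_{G_1}.
\]
By Propositions \ref{PropSpin} and \ref{PropBose}(i), $\log\Xi_{G_1}\le-\beta E_0-R^d(I_K(\alpha)-o(1))$. Since $I_K\ge I_\infty$, letting $K\to\infty$ finishes the proof. \qed

\section{Proofs of Theorems \ref{ThmMain} and \ref{ThmBox}}\label{SecProofs}

By Proposition \ref{PropMass}(i), $c\le D\le t$. So every sequence of systems has a subsequence along which $D$ converges and $\ell/R$ converges in $[0,\infty]$. It suffices to treat such sequences. If differentiable convex functions converge on an open interval, then the limit points of their derivatives lie between the one-sided derivatives of the limit. For $\lambda>0$, Theorem \ref{ThmFree}, Lemma \ref{LemConvex} and \eqref{VDer} therefore give
\begin{equation}\label{Derivative}
\partial_\alpha^+I_\lambda(\alpha)\le\liminf R^{-d}\V\le\limsup R^{-d}\V\le\partial_\alpha^-I_\lambda(\alpha).
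\end{equation}

\subsection{Proof of Theorem \ref{ThmMain}}

By Lemma \ref{LemVar}(ii), there is $C_h$ such that $I_\lambda=I_\infty$ near $\alpha$ whenever $\lambda\ge C_h$. The same lemma computes $I_\infty'(\alpha)$. Inserting it in \eqref{Derivative} gives \eqref{MainFormula} along every sequence with $\ell\ge C_hR$. This is the asserted uniformity. \qed

\subsection{Proof of Theorem \ref{ThmBox}}

Part (i) follows from Theorem \ref{ThmMain}. If $0<\tau<\infty$, then $\lambda=\tau^{-1/(d+2)}$, $N/R^d\to\lambda^d$, and by scaling $I_\lambda(\alpha)=\lambda^d\Phi(\tau,\alpha)$. So (ii) follows from \eqref{Derivative} and Lemma \ref{LemVar}(iii).

For (iii), let $E_*$ be the ground state energy of $H_\Lambda+\mathcal U$. It is attained in the spinless sector, because $\Xi(\alpha)\le\Xi(0)$ at every temperature. Let $\mathsf e_1$ be the lowest Dirichlet eigenvalue of $-\nabla\cdot D_*\nabla$ on the unit cube. Lemma \ref{LemCont}(i), with $\ell$ in place of $R$, gives $E_*\le E_0+\ell^{-2}(\mathsf e_1+o(1))$. The function
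\[
\Theta(\beta,\alpha)=\Tr\big[\varrho\,e^{-\beta(H_\Lambda+\mathcal U-E_*)}\big]=\Zf\,\Xi(\alpha)\,e^{\beta E_*}
\]
is nonincreasing in $\beta$ at fixed $\alpha$, and it is at least $p^N=e^{-\alpha N}$.

Fix $\tau'<\infty$ and put $\beta'=\tau'\ell^{d+2}$, so that eventually $\beta'\le\beta$. At $\beta'$ we have $\log\Zf=o(N)$. For phonons this is clear. For photons, $\log\Zf$ is bounded because $\beta'/L\ge\tau'$. Theorem \ref{ThmFree} at $\beta'$ now gives
\[
-\alpha\le N^{-1}\log\Theta(\beta,\alpha)\le N^{-1}\log\Theta(\beta',\alpha)\le-\big(\Phi(\tau',\alpha)-\tau'\mathsf e_1\big)+o(1).
\]
Letting $\tau'\to\infty$ and using Lemma \ref{LemVar}(iv), we get $N^{-1}\log\Theta(\beta,\alpha)\to-\alpha$ for every $\alpha\in(0,\log2)$. Since $\V=-\partial_\alpha\log\Theta$ and $\log\Theta$ is convex in $\alpha$, it follows that $\V/N\to1$. \qed

\appendix
\section{The variational problem}\label{App}

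\begin{Lem}\label{LemVar}
Let $c\le D_*\le t$ and $\alpha>0$.
\begin{itemize}
\item[\rm(i)] The infimum \eqref{DefI} is unchanged if $u$ is restricted to $C_c^\infty(Q_\lambda)$ and $|\{u\ne0\}|$ is replaced by $|\supp u|$.
\item[\rm(ii)] We have $I_\infty(\alpha)=\frac{d+2}2\alpha\,v(\alpha)$ and $I_\infty'(\alpha)=v(\alpha)$, where
\[
v(\alpha)=\mathsf v_d^{\frac2{d+2}}\Big(\frac{2\,\mathsf j_d^2(\det D_*)^{1/d}}{d\,\alpha}\Big)^{\frac d{d+2}} .
\]
Moreover, $I_\lambda(\alpha)=I_\infty(\alpha)$ for $\lambda\ge C\alpha^{-1/(d+2)}$.
\item[\rm(iii)] $0<\partial_\alpha^+\Phi(\tau,\alpha)\le\partial_\alpha^-\Phi(\tau,\alpha)<1$ for $0<\tau<\infty$.
\item[\rm(iv)] $\Phi(\tau,\alpha)-\tau\mathsf e_1\to\alpha$ as $\tau\to\infty$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) We may assume $u\ge0$. Take real $u_n\in C_c^\infty(Q_\lambda)$ converging to $u$ in $H^1$. For $\delta>0$, the functions $(u_n-\delta)_+$ converge to $(u-\delta)_+$ in $H^1$. They have compact support of measure at most $|\{u\ne0\}|+\delta^{-2}\|u_n-u\|_2^2$. Mollify, normalize, and let $n\to\infty$ and then $\delta\to0$.

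(ii) The Faber--Krahn inequality states that $\int|\nabla u|^2\ge\mathsf j_d^2(\mathsf v_d/v)^{2/d}$ if $\|u\|_2=1$ and $|\{u\ne0\}|=v$, with equality for the Dirichlet ground state of a ball. After a linear change of variables of determinant one,
\[
I_\infty(\alpha)=\min_{v>0}\big\{(\det D_*)^{1/d}\,\mathsf j_d^2(\mathsf v_d/v)^{2/d}+\alpha v\big\}.
\]
The minimum is at $v(\alpha)$. The optimal set is an ellipsoid of diameter at most $C\alpha^{-1/(d+2)}$.

(iii) The function $\Phi(\tau,\cdot)$ is concave, and by (ii) it tends to infinity with $\alpha$. So its derivatives are positive. Since $\Phi(\tau,0)=\tau\mathsf e_1$, it remains to show that $\Phi(\tau,\alpha)<\tau\mathsf e_1+\alpha$. We cut off a corner of the cube.

Let $u_1>0$ be the normalized Dirichlet ground state; it is bounded. Make a linear change of variables after which $D_*$ is the identity. The domain then lies in a wedge $\{|\theta|<\theta_0/2\}\times\R^{d-2}$ with $\theta_0<\pi$, whose edge passes through a corner. Here $(r,\theta)$ are polar coordinates in the first two variables. Choose $1<\nu<\nu'<\min\{2,\pi/\theta_0\}$. On the domain, $f=r^\nu\cos(\nu'\theta)$ is positive, and $-\Delta f=(\nu'^2-\nu^2)r^{\nu-2}\cos(\nu'\theta)$ is bounded below by a positive constant. The maximum principle gives $u_1=O(r^\nu)$.

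Let $\chi$ vanish within distance $\delta$ of the corner and equal one beyond distance $2\delta$, with $|\nabla\chi|\le C/\delta$. The Rayleigh quotient of $\chi u_1$ is
\[
\mathsf e_1+\int|\nabla\chi|^2u_1^2\Big/\int\chi^2u_1^2=\mathsf e_1+O(\delta^{d-2+2\nu})=\mathsf e_1+o(\delta^d).
\]
The volume removed is of order $\delta^d$, so a small $\delta$ gives the strict inequality.

(iv) Testing with $u_1$ gives $\Phi(\tau,\alpha)\le\tau\mathsf e_1+\alpha$. Hence nonnegative approximate minimizers have Rayleigh quotient $\mathsf e_1+O(1/\tau)$. Since $\mathsf e_1$ is simple, they converge to $u_1>0$ in $L^2$. By Fatou's lemma, the measure of the set where they do not vanish tends to one.
\end{proof}

\end{document}
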